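\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremint}{Theorem}
\renewcommand{\thetheoremint}{\Alph{theoremint}}
\newtheorem*{questint}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{remarkint}{Remark}

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HMf}{\widehat{\mathit{HM}}}
\newcommand{\HMb}{\overline{\mathit{HM}}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

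\begin{document}

\title{Integral rigidity from wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Miller Eismeier computed the sum of the Seiberg--Witten invariants of a closed $4$-manifold with $b^+\geq 2$ containing a non-separating three-torus, and deduced a cohomological formula for homology four-tori. We give a short proof of both theorems in their original generality. Cutting along the torus and capping off the two ends exhibits the sum as the coefficient of a double pole, which the wall-crossing formula computes.

We also show by an example that their extension of these results to other hypersurfaces cannot hold as stated.
\end{abstract}

\maketitle

\section{Introduction}

The Seiberg--Witten invariants $\m(X,\spin)$ of a closed $4$-manifold detect fine features of its smooth structure, but some combinations of them are determined by cohomology. Early results of this kind were congruences for spin manifolds, such as that of Morgan--Szab\'o for homotopy $K3$ surfaces \cite{MS}. For a \textit{homology torus}, a manifold $X$ with the integral homology of $T^4$, put
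\[
\det(X)=|\langle x_1\cup x_2\cup x_3\cup x_4,[X]\rangle|,
\]
where $x_1,\dots,x_4$ is a basis of $H^1(X)$. Ruberman and Strle \cite{RS} showed that in the spin case the sum $\m(X)$ of all the invariants is congruent to $\det(X)$ modulo $2$.

Lin and Miller Eismeier \cite{LME} found that a non-separating three-torus leads to an identity of integers. The purpose of this note is to give a short proof of their formulas. Throughout, manifolds are smooth, oriented and connected, we count only zero-dimensional moduli spaces, and results hold up to the overall sign coming from a homology orientation. We call the unique torsion spin$^c$ structure on $T^3$ \textit{trivial}.

\begin{theoremint}[{\cite[Theorem A]{LME}}]\label{thmA}
Let $Y\cong T^3$ be non-separating in a homology torus $X$. If $\det(X)=0$, assume also that $\sigma(X)=0$. If some spin$^c$ structure on $X$ is trivial on $Y$, then
\[
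\m(X)=\pm\det(X)\cdot\left|\coker\big(H^2(X)\to H^2(Y)\big)\right|,
\]
the right side being read as zero when $\det(X)=0$. Otherwise $\m(X,\spin)=0$ for every $\spin$.
\end{theoremint}

This follows from a formula for general $X$. Let $W$ be the result of cutting $X$ along $Y$, and let $i,j:Y\to W$ be the inclusions of its two ends. When $b_1(W)=3$, set
\[
\disc(W)=\left|\det\big(i^*:H^1(W)\to H^1(Y)\big)\right|.
\]
A spin$^c$ structure $\spin_W$ which is trivial on both ends has a formal dimension
\[
d(\spin_W)=\tfrac14\big(c_1(\spin_W)^2-2\chi(W)-3\sigma(W)\big).
\]
Let $D(W)$ be the number of such structures with $d(\spin_W)=0$.

\begin{theoremint}[{\cite[Theorem B]{LME}}]\label{thmB}
Let $Y\cong T^3$ be non-separating in a closed $4$-manifold $X$ with $b^+(X)\geq2$. If $b^+(W)=0$ and $b_1(W)=3$, then $\m(X)=\pm\disc(W)D(W)$. In all other cases $\m(X)=0$.
\end{theoremint}

The proof in \cite{LME} writes $\m(X)$ as a trace on monopole Floer homology with local coefficients. It then studies the perturbed reducible equations on $W$ to find the cobordism map on $\HMb$ up to filtration, and passes to $\HMf$ through a chain-level model and a spectral sequence. We need none of these steps. Call $Y$ \textit{essential} if $H^2(X;\R)\to H^2(Y;\R)$ is non-zero. In that case the argument runs as follows.
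\begin{enumerate}
\item Cap off both ends of $W$ with $T^2\times D^2$ to get a closed manifold $Z$. By Taubes' product formula, the Seiberg--Witten series of $X$ is that of $Z$ times a factor with a double zero at $q=1$.
\item So $\m(X)$ vanishes unless the series of $Z$ has a double pole there. This forces $b^+(Z)=1$, and then the pole is given by wall-crossing numbers.
\item These numbers grow linearly only when $b_1(Z)=2$, and their total slope is $\disc(W)$.
\end{enumerate}

\begin{remarkint}
For $X=T^4$ we have $Z=T^2\times S^2$. Its series is $\sum_{n\geq1}nq^{2n}=(q^{-1}-q)^{-2}$, and we recover $\m(T^4)=\pm1$.
\end{remarkint}

Taubes' formula, like the trace formula of \cite[Proposition 2.1]{LME}, requires $Y$ to be essential. We reduce the remaining case to this one by changing the gluing map. Floer homology is used only in one lemma of this reduction, and only for $S^3$ and $\#^2(S^1\times S^2)$.

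The link between wall-crossing and poles of Seiberg--Witten series is an old one. It appears in the work of Meng--Taubes on three-manifolds with $b_1=1$ \cite{MT}. Closest to our argument, Fintushel and Stern \cite{FS} use it together with internal fiber sums along tori in simply connected manifolds with $b^+=1$. Comparing two gluings by a surgery formula whose third term vanishes is the method of Baldridge \cite{Bal}. The deduction of Theorem \ref{thmA} from Theorem \ref{thmB} is a condensed form of the one in \cite{LME}.

There is a third statement, \cite[Theorem C]{LME}, which treats one $\spin_W$ at a time and allows a class of hypersurfaces called $RSF$-spaces. For $Y=T^3$ we prove it whenever $Y$ is essential, and so whenever $b^+(W)=0$ (Proposition \ref{essential} and Remark \ref{bplusone}). We do not prove it in general. Indeed, Proposition \ref{counter} shows that it fails as stated for one of the manifolds listed as $RSF$-spaces in \cite{LME}. This leaves the following.

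\begin{questint}
For which torsion spin$^c$ three-manifolds $(Y,\spin)$ does the conclusion of \cite[Theorem C]{LME} hold? Is it enough that the reduced Floer homology vanish?
\end{questint}

\textbf{Organization of the paper.} Section \ref{formulas} states the three classical formulas that we use. Section \ref{ess} contains the main computation, for essential tori. In Section \ref{tori} we remove this hypothesis and prove Theorems \ref{thmB} and \ref{thmA}. The example in Section \ref{example} is not needed for either theorem.

\section{Gluing and wall-crossing formulas}\label{formulas}

Coefficients are integral unless indicated, and we identify surfaces with their Poincar\'e duals.

Let $V$ be a compact $4$-manifold bounded by three-tori, and let $\varpi\in H^2(V)$ be non-zero on each of them. Let $\spin_V$ be trivial on $\partial V$, with $d(\spin_V)=0$. Taubes \cite{Tau} assigns an integer $\mathrm{sw}(\spin_V,z)$ to each lift $z\in H^2(V,\partial V)$ of $c_1(\spin_V)$, and
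\[
S(V,\spin_V)=\sum_z\mathrm{sw}(\spin_V,z)\,q^{z\cdot\varpi}
\]
is a Laurent series in $q$. If $V=T^2\times D^2$ and $\varpi\cdot T^2=a>0$, this series is $q^a/(1-q^{2a})$ \cite[Section 1]{Tau}.

\begin{theorem}[{\cite[Theorems 1.1 and 2.7]{Tau}; see also \cite[Section 3]{Ni}}]\label{taubes}
Let $M$ be closed with $b^+(M)\geq1$, and let $\varpi\in H^2(M)$. Cut $M$ into pieces $V_k$ along disjoint three-tori, separating or not, on each of which $\varpi$ is non-zero. For $\spin_k$ on $V_k$ as above,
\[
\sum_{\spin|_{V_k}=\spin_k\ \forall k}\m(M,\spin)\,q^{c_1(\spin)\cdot\varpi}=\pm\prod_kS(V_k,\spin_k),
\]
with a sign independent of the $\spin_k$. If $b^+(M)=1$, the invariants are taken in the chamber selected by $\varpi$, in which the exponents on the left are bounded below.
\end{theorem}

\begin{theorem}[\cite{LL,OT}]\label{wall}
Let $M$ be closed with $b^+(M)=1$, and let $d(\spin)=0$, so that $b_1(M)$ is even. Up to a sign independent of $\spin$, the invariants of $\spin$ in the two chambers differ by the Pfaffian of the form
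\[
A_\spin(\alpha,\beta)=\tfrac12\,c_1(\spin)\cdot(\alpha\cup\beta),\qquad\alpha,\beta\in H^1(M).
\]
The Pfaffian is $1$ if $b_1(M)=0$.
\end{theorem}

We will apply this to structures $\spin+nT$, where $T$ is a non-torsion class with $T^2=c_1(\spin)\cdot T=0$. These all have $d=0$. Fix a metric and a generic perturbation, and let $\omega\neq0$ be a self-dual harmonic form. Then $T\cdot\omega\neq0$, since $\omega^\perp$ is negative definite. For $|n|$ large the equations for $\spin+nT$ have no solutions, by the usual a priori bounds, and the sign of $nT\cdot\omega$ decides in which chamber the perturbation lies. So one of the two invariants vanishes for $n\ll0$ and the other for $n\gg0$. The first one therefore satisfies
\begin{equation}\label{tail}
\m(M,\spin+nT)=\begin{cases}0&n\ll0,\\ \pm\Pf(A_{\spin+nT})&n\gg0,\end{cases}
\end{equation}
with a sign independent of $\spin$ and $n$.

The third formula is needed only for inessential tori. We state it summed over spin$^c$ structures.

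\begin{theorem}[{\cite[Theorem 1.1]{MMS}}]\label{mms}
Let $V$ be compact with $\partial V=T^3$ and $b^+(V)\geq2$. For a primitive class $\gamma\in H_1(\partial V)$, let $V(\gamma)$ be the filling by $T^2\times D^2$ in which $\gamma$ bounds a disk. There is a homomorphism $\ell:H_1(\partial V)\to\Z$ with $\m(V(\gamma))=\pm\ell(\gamma)$ for all such $\gamma$.
\end{theorem}

\section{Essential three-tori}\label{ess}

Let $X$, $Y$ and $W$ be as in Theorem \ref{thmB}.

\begin{prop}\label{essential}
Suppose that $Y$ is essential and that $\spin_W$ is trivial on both ends. Then
\[
\sum_{\spin|_W=\spin_W}\m(X,\spin)=\begin{cases}\pm\disc(W)&\text{if }b^+(W)=0,\ b_1(W)=3\text{ and }d(\spin_W)=0,\\0&\text{otherwise,}\end{cases}
\]
with a sign independent of $\spin_W$.
\end{prop}

\begin{proof}
Every term has $d(\spin)=d(\spin_W)$, so we may assume that $d(\spin_W)=0$.

\smallskip
\textit{Step 1: capping off.} Choose $\varpi\in H^2(X)$ which is non-zero on $Y$. Identify $Y$ with $T^2\times S^1$ so that $\varpi|_Y$ is $a>0$ times the orientation class of $T^2$. Using these coordinates, attach $T^2\times D^2$ to each end of $W$. Call the result $Z$, and the two core tori $T_-$ and $T_+$. The class $\varpi|_W$ extends to $Z$, with $\varpi\cdot T_\pm=a$. The pair $(Z,W)$ gives an exact sequence
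\begin{equation}\label{pair}
0\to H^1(Z)\to H^1(W)\to\Z^2\to H^2(Z)\to H^2(W).
\end{equation}
Up to signs, the map to $\Z^2$ is evaluation on the meridians of $T_\pm$, and the next map sends the standard basis to $T_\pm$. The extensions of $\spin_W$ to $Z$ thus form one orbit of the group $\Lambda\subset H^2(Z)$ generated by $T_\pm$. Each of them has $d=0$ and $c_1\cdot T_\pm=0$.

The tori $T_\pm$ span an isotropic subspace of $H_2(Z;\R)$ of dimension $r\in\{1,2\}$. Its orthogonal complement is the image of $H_2(W;\R)$, so
\[
b^+(Z)=b^+(W)+r.
\]
For $M=X$ or $Z$, let $S_M(q)=\sum_{\spin|_W=\spin_W}\m(M,\spin)q^{c_1(\spin)\cdot\varpi}$. We want to compute $S_X(1)$. By Theorem \ref{taubes}, $S_X=\pm S(W,\spin_W)$, while $S_Z$ is this series times the factors of the two caps. Hence
\begin{equation}\label{key}
S_X(q)=\pm q^{-2a}(1-q^{2a})^2\,S_Z(q).
\end{equation}

\smallskip
\textit{Step 2: the case $b^+(Z)\geq2$.} Here $S_Z$ is a Laurent polynomial, so $S_X(1)=0$. This is the asserted value. Indeed, either $b^+(W)>0$ or $r=2$. If $r=2$, then \eqref{pair} shows that all of $H^1(W)$ vanishes on the meridians, so $\disc(W)=0$ whenever it is defined.

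\smallskip
\textit{Step 3: the case $b^+(Z)=1$.} Now $b^+(W)=0$ and $r=1$. Pairing with $\varpi$ shows that $T_+-T_-$ has finite order, say $k$, so $\Lambda=\Z T_+\oplus\Z/k$. By \eqref{pair},
\begin{equation}\label{split}
H^1(W)=H^1(Z)\oplus\Z\gamma,
\end{equation}
where $\gamma$ takes the value $\pm k$ on each meridian.

The extensions of $\spin_W$ fall into $k$ progressions $\spin+nT_+$, $n\in\Z$. We claim that along each of them $\Pf(A_{\spin+nT_+})$ is an affine function of $n$, with slope
\[
\delta=\begin{cases}(\alpha_1\cup\alpha_2)\cdot T_+&\text{if $H^1(Z)$ has a basis $\alpha_1,\alpha_2$,}\\0&\text{if }b_1(Z)\neq2.\end{cases}
\]
For $b_1(Z)=0$ or $2$ this is immediate from $c_1(\spin+nT_+)=c_1(\spin)+2nT_+$. If $b_1(Z)>2$, some non-zero $\alpha\in H^1(Z;\R)$ vanishes on $T_+$. For every $\beta$, the class $\alpha\cup\beta$ then has square zero and is orthogonal to $T_+$. As $b^+(Z)=1$, it is a multiple of $T_+$, and so it is orthogonal to $c_1(\spin+nT_+)$. Thus $\alpha$ lies in the radical of $A_{\spin+nT_+}$, and the Pfaffian is zero. This proves the claim.

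Put $u=q^{2a}$. A progression contributes to $S_Z$ a power of $q$ times $\sum_nm_nu^n$, where $m_n=\m(Z,\spin+nT_+)$. By \eqref{tail}, $m_n$ is zero for $n\ll0$ and affine of slope $\pm\delta$ for $n\gg0$. Therefore
\[
(1-u)^2\sum_nm_nu^n=\sum_n(m_n-2m_{n-1}+m_{n-2})u^n
\]
is a Laurent polynomial whose coefficients telescope to $\pm\delta$. Summing over the $k$ progressions in \eqref{key} gives
\[
S_X(1)=\pm k\delta,
\]
with a sign independent of $\spin_W$.

If $b_1(W)\neq3$, then $b_1(Z)\neq2$ by \eqref{split}, and this is zero. If $b_1(W)=3$, then $\alpha_1,\alpha_2,\gamma$ is a basis of $H^1(W)$. The classes $i^*\alpha_1$ and $i^*\alpha_2$ are pulled back from $T^2$, because they extend over the cap. Hence
\[
\disc(W)=|\langle i^*(\alpha_1\cup\alpha_2\cup\gamma),[T^2\times S^1]\rangle|=k|\delta|.\qedhere
\]
\end{proof}

\begin{remark}\label{bplusone}
The proof applies unchanged when $b^+(X)=1$. If $\spin$ is trivial on $Y$, the class dual to $Y$ lies in the radical of $A_\spin$, as observed in \cite[Section 2]{LME}. So the two chambers of $X$ agree and the sum is again finite.
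\end{remark}

\section{Non-separating three-tori}\label{tori}

\subsection{Changing the gluing map}
We begin with a vanishing lemma, which is probably familiar to experts. Its proof uses the following facts from \cite{KM}.
\begin{enumerate}
\item[(a)] The maps $\HMf$ induced by cobordisms compose, and a spin$^c$ cobordism between given torsion structures has degree determined by $c_1^2$, $\chi$ and $\sigma$ (Sections 3.4 and 28.3).
\item[(b)] A cobordism with $b^+\geq1$ induces zero on $\HMb$ (Section 3.5). If its ends are three-spheres, it thus induces zero on $\HMf(S^3)\subset\HMb(S^3)$.
\item[(c)] If $M=P\cup P'$ along a connected hypersurface and $b^+(P')\geq2$, then $\m(M)$ is a linear function of the relative invariant of $P$ in $\HMf(\partial P)$ (Sections 3.5 and 3.6).
\item[(d)] For $H=\#^2(S^1\times S^2)$, the group $\HMf(H)$ is supported in the torsion spin$^c$ structure. It is $H_*(\mathbb T)\otimes\Z[U]$, where $\mathbb T$ is the two-torus of flat connections and $\deg U=-2$ (Section 36).
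\end{enumerate}

\begin{lemma}\label{sphere}
If a closed $4$-manifold $M$ contains a non-separating $S^1\times S^2$ whose complement has $b^+\geq2$, then $\m(M)=0$.
\end{lemma}

\begin{proof}
Let $P\subset M$ be the union of a collar $S^1\times S^2\times[-1,1]$ and a $1$-handle joining its two sides. Then $\partial P=H$, and $b^+(M\setminus P)\geq2$. By (c), it suffices to show that the relative invariant $x_P\in\HMf(H)$ of $P$ is zero.

Let $Q=\natural^2(S^1\times D^3)$, which also bounds $H$. Its relative invariant $x_Q$ lies in the top degree of $\HMf(H)$. Indeed, for a metric of positive scalar curvature the solutions on $Q$ are the flat connections, and they restrict diffeomorphically onto $\mathbb T$. Both $P$ and $Q$ have $\chi=-1$ and zero intersection form. So $x_P$ lies in the top degree too, and the group in that degree is $\Z$.

Let $R:H\to S^3$ be the cobordism given by $2$-handles along the circles $S^1\times\mathrm{pt}\times\{\pm1\}$. Since $Q\cup R$ is a ball, $\HMf(R)(x_Q)\neq0$. Hence $\HMf(R)$ is injective in the top degree. In $P\cup R$, the two cores and the annulus $S^1\times\mathrm{pt}\times[-1,1]$ form a sphere which meets the square-zero sphere $\mathrm{pt}\times S^2\times\{0\}$ once. So $b^+(P\cup R)\geq1$, and (b) gives $\HMf(R)(x_P)=0$. Thus $x_P=0$.
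\end{proof}

For $\varphi\in SL_3(\Z)$, let $X_\varphi$ be obtained from $W$ by identifying $i(y)$ with $j(\varphi y)$.

\begin{lemma}\label{reglue}
If $b^+(W)\geq2$, then $|\m(X_\varphi)|$ is independent of $\varphi$.
\end{lemma}

\begin{proof}
It suffices to compare $\varphi$ and $\varphi\tau$ for an elementary matrix $\tau$. Write $Y=S^1\times T^2$ so that $\tau$ is the identity of $S^1$ times a Dehn twist about a curve $c\subset T^2$. Let $V$ be the exterior of the torus $S^1\times c$ in $X_\varphi$. Let $\mu$ be its meridian, and $\lambda$ a parallel of $c$ in $T^2$. Then $V(\mu)=X_\varphi$, and $V(\mu+\lambda)=X_{\varphi\tau}$ for a suitable orientation of $\lambda$.

In $V(\lambda)$, the surgery compresses $T^2$ along $c$ to a sphere. This produces a non-separating $S^1\times S^2$ whose complement contains a copy of $W$. By Lemma \ref{sphere}, the homomorphism of Theorem \ref{mms} has $\ell(\lambda)=0$. Hence $\ell(\mu+\lambda)=\ell(\mu)$.
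\end{proof}

\begin{lemma}\label{makeess}
For some $\varphi$, the torus $Y$ is essential in $X_\varphi$.
\end{lemma}

\begin{proof}
It suffices to find primitive $v,w\in H_1(Y)$ with $i_*v=j_*w$ in $H_1(W;\Q)$. For if $\varphi v=w$, then $v$ is the intersection of $Y$ with a rational $2$-cycle in $X_\varphi$.

The two ends of $W$ are homologous, so $i_*$ and $j_*$ induce the same map $\Lambda^3H_1(Y)\to\Lambda^3H_1(W;\Q)$. If this map is zero, take $v$ and $w$ in the kernels of $i_*$ and $j_*$. Otherwise the images of $H_1(Y)$ are two lattices of equal covolume in the same $\Q^3$, and we need a vector primitive in both.

By the theorem on elementary divisors, the lattices have bases $e_1,e_2,e_3$ and $a_1e_1,a_2e_2,a_3e_3$. Here the $a_k$ are positive rationals, $a_2/a_1$ and $a_3/a_2$ are integers, and $a_1a_2a_3=1$. Then $a_1^{-3}=(a_2/a_1)(a_3/a_1)$ and $a_3^3=(a_3/a_1)(a_3/a_2)$ are integers, hence so are $a_1^{-1}$ and $a_3$. The vector $e_1+a_3e_3$ has coordinates $(1,0,a_3)$ and $(a_1^{-1},0,1)$ in the two bases, so it is primitive in both.
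\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
The group $H_2(Y)$ is generated by tori of square zero. By the adjunction inequality \cite[Theorem 40.2.3]{KM}, $\m(X,\spin)=0$ unless $\spin$ is trivial on $Y$. If $Y$ is essential, the theorem follows by summing Proposition \ref{essential} over $\spin_W$.

If $Y$ is inessential, then $H_2(W;\R)\to H_2(X;\R)$ is onto. So $b^+(W)=b^+(X)\geq2$, and we must show that $\m(X)=0$. Take $\varphi$ as in Lemma \ref{makeess}. Then $\m(X_\varphi)=0$ by the essential case, and $\m(X)=0$ by Lemma \ref{reglue}.\qed

\subsection{Homology 4-tori}
Let $\rho:H^2(X)\to H^2(Y)$ be the restriction map. In the Mayer--Vietoris sequence
\[
0\to\Z\to H^1(X)\to H^1(W)\xrightarrow{i^*-j^*}H^1(Y)\xrightarrow{\ \partial\ }H^2(X)\to H^2(W)\xrightarrow{i^*-j^*}H^2(Y),
\]
the group $\Z$ is generated by the dual of $Y$. Under Poincar\'e duality, $\partial$ is the transpose of $\rho$ up to sign.

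\begin{proof}[Proof of Theorem \ref{thmA}]
The image $K$ of $H^1(X)$ in $H^1(W)$ is a primitive subgroup of rank three. Completing the dual of $Y$ to a basis of $H^1(X)$ shows that $\det(X)=|\det(i^*|_K)|$. In particular, if $b_1(W)=3$ then $K=H^1(W)$ and $\disc(W)=\det(X)$. So if $\det(X)=0$, in which case $b^+(X)=3$ by hypothesis, Theorem \ref{thmB} gives $\m(X)=0$.

Suppose that $\det(X)\neq0$. Then $H^1(X;\Q)\to H^1(Y;\Q)$ is onto, and by taking cup products so is $\rho\otimes\Q$. Hence $\partial$ is injective, and $b_1(W)=3$. The image of $\partial$ is isotropic of rank three in $H^2(X)\cong\Z^6$. So $b^+(X)=3$, and $\ker\rho=(\im\partial)^\perp$ is the saturation of $\im\partial$. Classes supported in the interior of $W$ lie in $\ker\rho$, so $W$ has zero intersection form. Since $\chi(W)=0$, every $\spin_W$ which is trivial on the ends has $d(\spin_W)=0$.

If some spin$^c$ structure on $X$ is trivial on $Y$, such $\spin_W$ exist. They form a torsor over
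\[
\ker\big(H^2(W)\to H^2(\partial W)\big)\cong\ker\rho/\im\partial=\mathrm{Tors}(\coker\partial).
\]
This group has order $|\coker\rho|$, because a matrix and its transpose have the same elementary divisors. Thus $D(W)=|\coker\rho|$, and Theorem \ref{thmB} gives the formula.

Finally, whatever the determinant, $b^+(X)=3$. So the last assertion follows from the adjunction inequality as above.
\end{proof}

\section{An example beyond the three-torus}\label{example}

Let $(Y,\spin_Y)$ be an $RSF$-space, and let $\spin_W$ restrict to $\spin_Y$ on both ends. Suppose that $b^+(X)\geq1$, $b^+(W)=0$, $b_1(W)=b_1(Y)$ and $d(\spin_W)=0$. Then \cite[Theorem C]{LME} asserts that $\sum_{\spin|_W=\spin_W}\m(X,\spin)$ depends only on $\spin_Y$ and the maps $i^*,j^*:H^1(W)\to H^1(Y)$.

We will not need the definition of an $RSF$-space. According to \cite[Example 4.4]{LME}, which draws on \cite{Lin}, the class includes the mapping torus of any finite order automorphism of a surface of genus at least two with quotient $\mathbb P^1$, equipped with any self-conjugate spin$^c$ structure.

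\begin{prop}\label{counter}
There are a pair $(Y,\spin_Y)$ of this kind and a diffeomorphism $\psi$ of $Y$, preserving $\spin_Y$ and acting trivially on $H^1(Y)$, with the following property. The mapping tori $X_{\mathrm{id}}$ and $X_\psi$ have $b^+=1$, and in either chamber
\[
\sum_{\spin|_Y=\spin_Y}\m(X_{\mathrm{id}},\spin)=\pm2,\qquad\sum_{\spin|_Y=\spin_Y}\m(X_\psi,\spin)=0.
\]
\end{prop}

In both cases $W=[0,1]\times Y$, and $i^*$ and $j^*$ are the identity. So Theorem C and Example 4.4 of \cite{LME} cannot both hold as written.

We use the standard description of the invariants of a K\"ahler surface with $b^+=1$ and canonical class $K_X$ \cite{FM}. Let $\spin_E$ be the canonical spin$^c$ structure twisted by $E\in H^2(X)$. In one chamber its moduli space is the space of effective divisors of class $E$, and in the other it is that of class $K_X-E$. If $d(\spin_E)=0$, a divisor $C$ of class $E$ with $H^0(\mathcal O_C(C))=0$ is a regular point and counts $+1$.

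\begin{proof}
Let $\Sigma$ be the genus three curve $y^2=x^7+x$, with the commuting automorphisms
\[
\phi(x,y)=(-x,\sqrt{-1}\,y),\qquad\psi(x,y)=(1/x,\,y/x^4).
\]
As $\phi^2$ is the hyperelliptic involution, $\Sigma/\phi=\mathbb P^1$. Let $Y$ be the mapping torus of $\phi$, so that $b_1(Y)=1$.

A $\phi$-invariant holomorphic line bundle $N$ on $\Sigma$ determines a line bundle $N_Y$ on $Y$, since holomorphic lifts of $\phi$ to $N$ are unique up to scalars. If $N_Y$ is trivial, then so is $N$. Indeed, $N$ then has degree zero, and its flat unitary connection extends to a flat connection on $N_Y$. The holonomy of the latter factors through $H_1(Y)/\mathrm{Tors}=\Z$, so it is trivial on $\Sigma$.

Let $L=x^*\mathcal O(1)$, so that $L^2=K_\Sigma$ and $|L|$ consists of the fibers of $x$. Let $\spin_Y$ be the canonical spin$^c$ structure of the mapping torus twisted by $L_Y$. It has $c_1=0$, so it is self-conjugate. The diffeomorphism of $Y$ induced by $\psi$ preserves $\spin_Y$ and acts trivially on $H^1(Y)$.

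For $\theta\in\{\mathrm{id},\psi\}$, let $G$ be the finite group generated by $\phi$ and $\theta$. Then $X_\theta=(\Sigma\times\C)/\Z^2$, the generators acting by $(\phi,z+1)$ and $(\theta,z+\sqrt{-1})$. This is a K\"ahler surface with the real cohomology of $S^2\times T^2$. The general fiber $F$ of its elliptic fibration over $\Sigma/G$ is nef and has $K_X\cdot F=0$.

Suppose that $\spin_E$ restricts to $\spin_Y$. Then $E\cdot\Sigma=2$ and $c_1(\spin_E)\cdot\Sigma=0$, so $d(\spin_E)=0$. The product of the two generators of $H^1(X_\theta)$ is a multiple of $\Sigma$, so the two chambers agree by Theorem \ref{wall}. If $E\cdot F\neq0$, one of $E$ and $K_X-E$ has no effective representative, and the invariant vanishes.

If $E\cdot F=0$, an effective divisor of class $E$ is supported in fibers. It is therefore the image of $B\times\C$ for a $G$-invariant effective divisor $B$ on $\Sigma$. The condition on $Y$ reads $\mathcal O(B)_Y\cong L_Y$, which by the above means $B\in|L|$. Our sum thus counts the fixed points of $G$ on the $x$-line.

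For $\theta=\psi$ there are none, since $x\mapsto1/x$ exchanges the fixed points $0$ and $\infty$ of $x\mapsto-x$. For $\theta=\mathrm{id}$ there are two, and $B=2p$ with $p$ the point above $0$ or $\infty$. The derivative of $\phi$ at $p$ has order four. So the reduced fiber $F_p$ has normal bundle $\nu$ of order four, and $\mathcal O_C(C)$, for $C=2F_p$, is an extension of $\nu^2$ by $\nu$. It has no sections, and each of the two divisors counts $+1$.
\end{proof}

\begin{remark}
The restriction maps between tori of flat spin$^c$ connections are affine, and $i^*,j^*$ record only their linear parts. Here the lifts of $\phi$ and $\psi$ to $L$ anticommute, so $\psi$ rotates the circle of flat connections on $Y$ by a half turn. Its action on $H^1(Y)$ does not see this rotation.
\end{remark}

\end{document}
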